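# A short constructive proof of the higher-order Yurinskii coupling

Claude

*Autonomous unpublished manuscript*

**Abstract.** Cattaneo, Masini and Underwood recently proved a Yurinskii coupling for two sums of independent random vectors whose moments match to arbitrary order, approximately and on average. We give a short proof of the full theorem. It uses no duality theorem, no test functions and no random permutations. The remainder in Taylor's formula for a Gaussian density is read as an instruction for moving mass, and a stopped Markov chain carries out the instruction. The resulting coupling gives a smaller constant, and it serves all thresholds and all $\ell_p$-norms at once.

## 1. The theorem

Let $X_1,\dots,X_n$ be independent random vectors in $\mathbb R^d$ with laws $P_i$, and let $Y_1,\dots,Y_n$ be independent with laws $Q_i$. Put $S=\sum_i X_i$ and $T=\sum_i Y_i$. Fix $\gamma\in(0,1]$, integers $0\le m\le k$, and an integer $k_\ell\in\{0,\dots,m\}$ for each $m<\ell\le k$. Assume that:

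- every $X_i$ and $Y_i$ has a finite absolute moment of order $k+\gamma$;
- for multi-indices with $|\alpha|\le m$, the moments $\mathbb E X_i^\alpha$ and $\mathbb E Y_i^\alpha$ do not depend on $i$.

For $p\in[1,\infty]$ and an integer $r\ge0$, write (with $0^0=1$)
$$
M_r(\mu)=\frac1{\sqrt{r!}}\int\|x\|_2^r\,\|x\|_p^\gamma\,\mu(dx),\qquad \beta_{r,i}=M_r(P_i)+M_r(Q_i),
$$
$$
\delta_{\alpha,i}=\mathbb E X_i^\alpha-\mathbb E Y_i^\alpha,\qquad b_{\ell,i}=\Big(\sum_{|\alpha|=\ell}\frac{\delta_{\alpha,i}^2}{\alpha!}\Big)^{1/2}.
$$
A bar denotes the average over $i$. For $s,\eta>0$, put
$$
\Delta(s)=\frac n2\Big(\sum_{1\le|\alpha|\le k}\frac{\bar\delta_\alpha^2\,s^{2|\alpha|}}{\alpha!}\Big)^{1/2},\qquad
\Gamma_\eta(s)=\sum_{i=1}^n\sum_{\ell=m+1}^k\frac{(2s)^{\ell+k_\ell}}{2\eta^\gamma}\big(\bar\beta_{k_\ell}+\beta_{k_\ell,i}\big)\,b_{\ell,i}.
$$
Finally, let $\phi(t)=\psi+Lt$. Here $L=d^{\max(1/p-1/2,\,0)}$, and $\psi=\sqrt p\,d^{1/p}$ if $p<\infty$, while $\psi=\sqrt{2\log 2d}$ if $p=\infty$. Throughout, $Z\sim N(0,I_d)$ is independent of $S$ and $T$.

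**Theorem 1** (Cattaneo, Masini and Underwood [4, Theorem 2.2]). *For each $p\in[1,\infty]$ and $t,\eta>0$ there is a coupling $(S',T')$ of the laws of $S$ and $T$ such that*
$$
\mathbb P\big(\|S'-T'\|_p>3\eta\big)\le 2e^{-t^2/2}+\frac{n\bar\beta_k\,\phi(t)^k}{\eta^{k+\gamma}}+\Delta\Big(\frac{\phi(t)}\eta\Big)+\Gamma_\eta\Big(\frac{\phi(t)}\eta\Big).
$$

### Previous work

The case $(p,k,\gamma)=(2,2,1)$, with Gaussian $Y_i$ and exactly matching moments, is Yurinskii's coupling [12]; see [11, Chapter 10]. Le Cam [8] and Belloni, Chernozhukov, Chetverikov and Fernández-Val [1] treated other norms. Martingales and vanishing third moments were treated in [3]. All these couplings, like Theorem 1, come from proving an inequality for every Borel set and then invoking Strassen's theorem.

Fang, Koike and Su [6] recently obtained Yurinskii couplings from Wasserstein bounds instead. Their results concern Gaussian targets and second-order matching. To my knowledge, the only existing proof of Theorem 1 is the one in [4, Appendix F.1].

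### What is new

The main contribution is the proof, which is compared with the original in Section 5. It gives the following stronger statement with no additional work.

**Theorem 2.** *For each $s>0$ there is one coupling $(S',T')$ of the laws of $S$ and $T$ such that, for all $p\in[1,\infty]$ and all $\eta>0$,*
$$
\mathbb P\big(\|S'-T'\|_p\ge3\eta\big)\le 2\,\mathbb P\big(\|Z\|_p>s\eta\big)+\frac{n\bar\beta_k\,s^k}{\eta^{\gamma}}+\Delta(s)+\Gamma_\eta\big(s/\sqrt2\big).
$$

*Theorem 2 implies Theorem 1.* Take $s=\phi(t)/\eta$. Since $\Gamma_\eta$ is nondecreasing, it remains to check the standard bound $\mathbb P(\|Z\|_p>\phi(t))\le e^{-t^2/2}$.

Gaussian concentration [2, Theorem 5.6] states that $\mathbb P(F(Z)>\mathbb EF(Z)+Lt)\le e^{-t^2/2}$ whenever $F$ is $L$-Lipschitz for the Euclidean norm. This applies to $F=\|\cdot\|_p$, so it suffices that $\mathbb E\|Z\|_p\le\psi$.

For $p<\infty$, use Jensen's inequality and $\mathbb E|Z_1|^q\le\max(1,q)^{q/2}$. The latter is clear for $0\le q\le2$, and it extends to all $q$ by $\mathbb E|Z_1|^q=(q-1)\mathbb E|Z_1|^{q-2}$. For $p=\infty$, use $e^{\psi\,\mathbb E\|Z\|_\infty}\le\mathbb E e^{\psi\|Z\|_\infty}\le 2d\,e^{\psi^2/2}=e^{\psi^2}$. ∎

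The proof of Theorem 2 occupies Sections 2–4. It uses only calculus and basic measure theory.

## 2. Flows

All measures are finite signed Borel measures. We write $\mu\nu$ for convolution and $\|\mu\|$ for the total mass of $|\mu|$. Let
$$
\rho(x)=\min\{1,\|x\|_p/\eta\}.
$$
This function is even and subadditive, and $\rho(x)\le\|x\|_p^\gamma/\eta^\gamma$.

A *flow* for a measure $\nu$ on $\mathbb R^d$ is a measure $\pi$ on $\mathbb R^d\times\mathbb R^d$ whose marginals satisfy $\pi_1-\pi_2=\nu$. Its *cost* is $\int\rho(x-y)\,|\pi|(dx,dy)$. We write $\operatorname{cost}(\nu)\le c$ to mean that $\nu$ has a flow of cost at most $c$. There are three immediate rules.

**(F1)** If $\operatorname{cost}(\nu)\le c$ and $\operatorname{cost}(\nu')\le c'$, then $\operatorname{cost}(a\nu+a'\nu')\le|a|c+|a'|c'$ for real $a,a'$. Take the same combination of the flows.

**(F2)** If $\operatorname{cost}(\nu)\le c$, then $\operatorname{cost}(\mu\nu)\le\|\mu\|\,c$. Take the image of $\mu\otimes\pi$ under $(z,x,y)\mapsto(x+z,y+z)$.

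**(F3)** If $\nu(\mathbb R^d)=0$, then $\operatorname{cost}(\nu)\le\|\nu\|/2$. Take $\nu^+\otimes\nu^-/\nu^+(\mathbb R^d)$, or $0$ if $\nu=0$, and use $\rho\le1$.

**Lemma 3.** *Let $\mu,\nu$ be probability measures and let $\pi$ be a flow for $\mu-\nu$. There are random vectors $U\sim\mu$ and $V\sim\nu$, constructed from $\mu,\nu,\pi$ alone, such that $\mathbb E\rho(U-V)$ is at most the cost of $\pi$.*

*Proof.* We may assume $\pi\ge0$. Indeed, replacing negative mass at $(x,y)$ by positive mass at $(y,x)$ changes neither $\pi_1-\pi_2$ nor the cost. Put
$$
\lambda=\mu+\pi_2=\nu+\pi_1 .
$$
Since $\pi_1\le\lambda$, we can write $\pi(dx,dy)=\lambda(dx)K(x,dy)$ for a kernel with $K(x,\mathbb R^d)\le1$. Start a Markov chain at $U\sim\mu$. From $x$, let it jump according to $K(x,\cdot)$, or stop with the remaining probability $1-K(x,\mathbb R^d)$. This stopping probability is a version of $(d\nu/d\lambda)(x)$.

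Let $\mu_j(A)$ be the probability that the chain makes at least $j$ jumps and is in $A$ after the $j$th. Then
$$
\mu_0=\mu,\qquad \mu_{j+1}=\int K(x,\cdot)\,\mu_j(dx),\qquad \lambda=\mu+\int K(x,\cdot)\,\lambda(dx).
$$
By induction $\mu_0+\dots+\mu_j\le\lambda$ for every $j$, so $\omega=\sum_j\mu_j\le\lambda$.

As $\omega$ is finite, the chain stops almost surely, at a point $V$. The law of $V$ is $(d\nu/d\lambda)\,d\omega\le d\nu$. Both sides are probability measures, so $V\sim\nu$. Summing $\rho$ over the jumps gives
$$
\mathbb E\rho(U-V)\le\iint\rho(x-y)\,\omega(dx)K(x,dy)\le\int\rho(x-y)\,\pi(dx,dy).\qquad∎
$$

## 3. The Taylor remainder is a flow

Let $G_s=N(0,s^{-2}I_d)$ have density $g$, and let $H^s_\alpha$ be the measure with density $h_\alpha=(-\partial)^\alpha g/\alpha!$. For $\alpha\ne0$ it has total mass zero.

Completing the square gives $g(z-x)g(z-y)/g(z)=e^{s^2x\cdot y}g(z-x-y)$, so
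$$
\int\frac{g(z-x)\,g(z-y)}{g(z)}\,dz=e^{s^2x\cdot y}.
$$
Differentiating in $x$ and $y$ at zero shows that the $h_\alpha$ are orthogonal in $L^2(dz/g)$, with squared norms $s^{2|\alpha|}/\alpha!$. By Cauchy–Schwarz, $\int|h|\le(\int h^2/g)^{1/2}$. Hence every finite linear combination satisfies
$$
\Big\|\sum_\alpha c_\alpha H^s_\alpha\Big\|\le\Big(\sum_\alpha\frac{c_\alpha^2\,s^{2|\alpha|}}{\alpha!}\Big)^{1/2}.\tag{1}
$$

**Lemma 4.** *Let $r\ge0$ be an integer, and let $\mu,\nu$ be probability measures with finite absolute moments of order $r+\gamma$. Put $c_\alpha=\int x^\alpha\,d(\mu-\nu)$. Then*
$$
\operatorname{cost}\Big((\mu-\nu)G_s-\sum_{1\le|\alpha|\le r}c_\alpha H^s_\alpha\Big)\le\frac{s^r}{\eta^\gamma}\big(M_r(\mu)+M_r(\nu)\big).
$$

*Proof.* Let $f_x=\sum_{|\alpha|=r}x^\alpha h_\alpha$. By (1) and the multinomial theorem, $\int|f_x|\le s^r\|x\|_2^r/\sqrt{r!}$. Taylor's formula for $u\mapsto g(z-ux)$ reads
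$$
g(z-x)-\sum_{|\alpha|\le r}x^\alpha h_\alpha(z)=\int\big[f_x(z-ux)-f_x(z)\big]\,w(du).\tag{2}
$$
Here $w$ is the probability measure $r(1-u)^{r-1}du$ on $[0,1]$, or the point mass at $1$ if $r=0$.

Let $\pi$ be the image of the finite measure $f_x(z)\,dz\,w(du)\,\mu(dx)$ under $(z,u,x)\mapsto(z+ux,z)$. Integrated against $\mu(dx)$, identity (2) says that $\pi$ is a flow for
$$
\mu G_s-\sum_{|\alpha|\le r}\Big(\int x^\alpha d\mu\Big)H^s_\alpha .
$$
Since $\rho(ux)\le\|x\|_p^\gamma/\eta^\gamma$, its cost is at most $s^rM_r(\mu)/\eta^\gamma$. Subtract the corresponding flow for $\nu$. ∎

## 4. Proof of Theorem 2

The laws of $S$ and $T$ are $P=\prod_iP_i$ and $Q=\prod_iQ_i$. We construct a flow for $(P-Q)G_s$, apply Lemma 3, and then remove the Gaussian noise.

**Step 1: the product rule.** Put $R_i=uP_i+(1-u)Q_i$. Integrating the derivative of the polynomial $u\mapsto\prod_iR_i$ gives
$$
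P-Q=\sum_i(P_i-Q_i)W_i,\qquad W_i=\int_0^1\prod_{q\ne i}R_q\,du .
$$
Each $W_i$ is a probability measure, and so is their average $\bar W$. For $i\ne j$,
$$
W_i-W_j=\int_0^1(R_j-R_i)\prod_{q\ne i,j}R_q\,du=(P_j-P_i)A_{ij}+(Q_j-Q_i)B_{ij},\tag{3}
$$
where $A_{ij}=\int_0^1u\prod_{q\ne i,j}R_q\,du$ and $B_{ij}=\int_0^1(1-u)\prod_{q\ne i,j}R_q\,du$ are positive measures of mass $1/2$.

**Step 2: the flow.** Put $D^s_{\ell,i}=\sum_{|\alpha|=\ell}\delta_{\alpha,i}H^s_\alpha$ and $D_i=\sum_{\ell=1}^kD^s_{\ell,i}$. Then
$$
(P-Q)G_s=\underbrace{\sum_i\big[(P_i-Q_i)G_s-D_i\big]W_i}_{\mathrm I}+\underbrace{\Big(\sum_iD_i\Big)\bar W}_{\mathrm{II}}+\underbrace{\sum_iD_i\,(W_i-\bar W)}_{\mathrm{III}} .
$$

*Term I.* Lemma 4 with $r=k$, followed by (F2) and (F1), gives $\operatorname{cost}(\mathrm I)\le n\bar\beta_ks^k/\eta^\gamma$.

*Term II.* The measure $\sum_iD_i=n\sum_{1\le|\alpha|\le k}\bar\delta_\alpha H^s_\alpha$ has total mass zero, and its norm is at most $2\Delta(s)$ by (1). So (F3) and (F2) give $\operatorname{cost}(\mathrm{II})\le\Delta(s)$.

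*Term III.* The orders $\ell\le m$ cancel, because for them $D^s_{\ell,i}$ does not depend on $i$, while $\sum_i(W_i-\bar W)=0$.

For the other orders, split the Gaussian in half. With $\tau=\sqrt2\,s$ we have $G_s=G_\tau G_\tau$, and differentiating one factor gives $H^s_\alpha=H^\tau_\alpha G_\tau$. Therefore
$$
\mathrm{III}=\frac1n\sum_{i\ne j}\sum_{\ell=m+1}^kD^\tau_{\ell,i}\,\big[(W_i-W_j)G_\tau\big].
$$
By (1), the first factor satisfies $\|D^\tau_{\ell,i}\|\le\tau^\ell b_{\ell,i}$.

Since $k_\ell\le m$, the laws $P_i$ and $P_j$ have the same moments up to order $k_\ell$, and so do $Q_i$ and $Q_j$. For each of these two pairs, Lemma 4 with $r=k_\ell$ therefore has all $c_\alpha=0$. Together with (3), (F2) and (F1), it gives
$$
\operatorname{cost}\big((W_i-W_j)G_\tau\big)\le\frac{\tau^{k_\ell}}{2\eta^\gamma}\big(\beta_{k_\ell,i}+\beta_{k_\ell,j}\big).
$$
Multiply the two bounds by (F2), and sum:
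$$
\operatorname{cost}(\mathrm{III})\le\sum_i\sum_{\ell=m+1}^k\frac{\tau^{\ell+k_\ell}}{2\eta^\gamma}\big(\beta_{k_\ell,i}+\bar\beta_{k_\ell}\big)b_{\ell,i}=\Gamma_\eta\big(s/\sqrt2\big).
$$

**Step 3: the coupling.** Add the three flows and apply Lemma 3. This gives $U\sim PG_s$ and $V\sim QG_s$ with
$$
\mathbb P\big(\|U-V\|_p\ge\eta\big)\le\mathbb E\rho(U-V)\le\frac{n\bar\beta_ks^k}{\eta^\gamma}+\Delta(s)+\Gamma_\eta\big(s/\sqrt2\big).
$$
Given $(U,V)$, draw $S'$ from the conditional law of $S$ given $S+Z/s=U$, and draw $T'$ from the conditional law of $T$ given $T+Z/s=V$. Then $S'\sim P$ and $T'\sim Q$, and each of $U-S'$ and $V-T'$ is distributed as $Z/s$. By the triangle inequality,
$$
\mathbb P\big(\|S'-T'\|_p\ge3\eta\big)\le2\,\mathbb P\big(\|Z\|_p>s\eta\big)+\mathbb P\big(\|U-V\|_p\ge\eta\big).
$$
The parameters $p$ and $\eta$ were used only to estimate costs, and never to construct a flow or the chain. So the same coupling works for all $p$ and $\eta$. ∎

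## 5. Consequences and comparison

### Rates without a diverging factor

The coupling of [4] depends on $\eta$. For this reason the rates in [4, Section 2] carry an arbitrary factor $R_n\to\infty$. Theorem 2 removes that factor.

**Corollary 5.** *Suppose that $\delta_{\alpha,i}=0$ for all $i$ and all $|\alpha|\le k$, and that $\bar\beta_k>0$. Put $a=(n\bar\beta_k\psi^k)^{1/(k+\gamma)}$. Then a single coupling satisfies*
$$
\mathbb P\big(\|S'-T'\|_p\ge3ax\big)\le3x^{-\gamma}\quad\text{for all }x\ge1 .
$$
*In particular, $\|S'-T'\|_p=O_{\mathbb P}(a)$.*

*Proof.* Take $s=\psi/a$ and $\eta=ax$ in Theorem 2. The bound becomes $2\,\mathbb P(\|Z\|_p>\psi x)+x^{-\gamma}$, which is at most $2/x+x^{-\gamma}$ by Markov's inequality. ∎

For Gaussian $Y_i$ and $(k,\gamma)=(2,1)$, a threshold-free coupling of this kind follows from [6, Corollary 2.2].

The bootstrap results of [4] use the bound of Theorem 1 in its form for Borel sets [4, Lemma F.4]. That form also follows from Theorem 2, because
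$$
\mathbb P(S\in A)-\mathbb P\Big(\inf_{y\in A}\|T-y\|_p<3\eta\Big)\le\mathbb P\big(\|S'-T'\|_p\ge3\eta\big).
$$

### What has been simplified

| In the proof of [4] | Here |
|---|---|
| Strassen's theorem, quoted | Lemma 3, proved directly |
| Two-stage smoothing of the indicator of a Borel set | Not needed |
| Measurable selection of the intermediate points in two Taylor expansions | Not needed |
| Lindeberg replacement along a random permutation, with conditioned hybrid sums | The product rule |
| A transposition coupling of the hybrid sums and a conditional independence argument | The factorization (3) |
| A second Taylor expansion, with a new Hermite estimate and a count of multi-index decompositions, to obtain $\Gamma_\eta$ | The identity $G_s=G_\tau G_\tau$, which reduces this term to the two bounds already used for I and II |

The last replacement also divides the order-$\ell$ term of $\Gamma_\eta$ by $2^{(\ell+k_\ell)/2}$.

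### Credit for the ingredients

Gaussian smoothing, the orthogonality behind (1), and the division of the error into three terms are shared with [4].

Averaging Lindeberg's method over all orders, so that only average moments need to match, is due to Deng and Zhang [5]. The measure $W_i$ is a closed form for that average, as in Owen's formula for the Shapley value [9].

The conclusion of Lemma 3, that transshipment is no cheaper than transport for a metric cost, goes back to Kantorovich and Rubinstein [7]. The proof given here is a standard kind of occupation-measure argument; compare [10]. Rule (F2) is used in the manner of Zolotarev's method of ideal metrics [13].
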